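\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath,amsfonts,times,enumerate}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ff}{{\mathbb F}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\RDP}{\mathrm{RDP}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\blin}{\beta_{\mathrm{lin}}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}
\title{Optimal repair of EVENODD and RDP codes:\\ Three quarters of the data are necessary}
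\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
EVENODD and RDP are the classical binary array codes that protect a storage system against two disk failures. Each is defined by an odd prime $p$ and encodes about $p^2$ packets. It has been known since 2010 that a lost data node can be rebuilt from about three quarters of this amount, whereas the cut-set bound requires only one half. The known schemes were proved optimal only when the surviving nodes essentially forward stored packets. Wang, Dimakis, and Bruck (2010) asked for the optimal repair bandwidth when the nodes may send linear combinations of their contents.

We answer this question exactly, for every $p$, every node, and every packet size. Under linear repair, a data node costs $(3p^2-4p+5)/4$ packets in EVENODD and $3(p-1)^2/4$ packets in RDP. The parity nodes behave differently: the diagonal parity of RDP can be repaired at the cut-set bound, and either parity of EVENODD costs exactly $(p-1)(p+2)/2$ packets.

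We also prove that nonlinear repair cannot bring the ratio for a data node below $3/4-O(1/\log p)$, either for these codes or for the X-code. For the extensions of EVENODD with a fixed number $r$ of parities we obtain a lower bound on the limiting ratio. It equals $7/12$ for $r=3$, and for large $r$ it exceeds the cut-set bound by a factor $\Omega(\log r)$.
\end{abstract}

\section{Introduction}

\subsection{Binary array codes and their repair bandwidth}
When a disk in a coded storage system fails, its contents have to be recomputed from information sent by the other disks, called the \emph{helper nodes}. The amount of this information, the \emph{repair bandwidth}, was introduced as a design parameter in \cite{Dimakis10}. One can try to construct new codes for which it is small, or to find the best way of repairing the codes that are already in use. This paper concerns the second task, for the best-known array codes with two parities.

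Let $V$ be a vector space of dimension $L$ over $\ff_2$, and let $h_1,\dots,h_n$ be injective linear maps from $V$ to another $\ff_2$-space $G$. They define the \emph{array code}
\[
\cC=\Big\{(c_1,\dots,c_n)\in V^n:\ \sum_{j}h_j(c_j)=0\Big\},
\]
in which node $j$ stores $c_j$. We write $H_j=h_j(V)$. The code is \emph{MDS with $r$ parities} if $G$ is the direct sum of any $r$ of the spaces $H_j$. In this case the contents of any $k=n-r$ nodes can be chosen freely, and they determine the codeword.

\begin{definition}[Repair bandwidth]
A repair scheme for node $i$ is a collection of functions $f_j:V\to\ff_2^{b_j}$, $j\ne i$, such that for every $c\in\cC$ the values $f_j(c_j)$ determine $c_i$. Its bandwidth is $\sum_{j\ne i}b_j$ bits. The scheme is linear if all the $f_j$ are $\ff_2$-linear. We denote by $\beta(\cC,i)$ the smallest bandwidth of a repair scheme for node $i$, and by $\blin(\cC,i)$ the smallest bandwidth of a linear one.
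\end{definition}

For an MDS code, $kL$ bits always suffice. The quotient of the bandwidth by $kL$ is called the \emph{repair ratio}. The cut-set bound of \cite{Dimakis10} states that
\begin{equation}\label{eq:cutset}
\beta(\cC,i)\ge \frac{(n-1)L}{r},
\end{equation}
so with two parities the ratio is greater than $1/2$.

We now define the codes. Throughout the paper $p=2m+1$ is an odd prime, and
\[
R=\ff_2[x]/(1+x+\dots+x^{p-1}).
\]
Each node stores a column of $p-1$ \emph{packets} $c(0),\dots,c(p-2)\in\ff_2^N$, where $N\ge1$ is arbitrary. We identify the column with the element $\sum_a c(a)x^a$ of $V=R^N$, so that $L=2mN$. Row indices are read modulo $p$, with the convention $c(p-1)=0$. A repair scheme is allowed to split packets and to mix their bits.

\begin{definition}[EVENODD, RDP, and Blaum-Roth codes]\label{def:codes}
The EVENODD code $\EO(p)$ \cite{Blaum95,Blaum96} has $p$ data nodes, indexed by $\zz_p$, and two parity nodes $\sP,\sQ$. Its codewords are the solutions in $V$ of
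\begin{equation}\label{eq:eo}
c_{\sP}=\sum_{j\in\zz_p}c_j,\qquad c_{\sQ}=\sum_{j\in\zz_p}x^jc_j .
\end{equation}
The code $\RDP(p)$ \cite{Corbett04} is obtained by imposing $c_{\sP}=0$ and deleting node $\sP$. For $2\le r\le p-1$, the Blaum-Roth code $\BR(p,r)$ \cite{Blaum93} has $p$ nodes and is defined by
\[
\sum_{j\in\zz_p}x^{tj}c_j=0,\qquad t=0,1,\dots,r-1 .
\]
\end{definition}

All these codes are MDS, because $x^i+x^j$ is a unit of $R$ for distinct $i,j\in\zz_p$. The code $\BR(p,2)$ is obtained from \eqref{eq:eo} by imposing $c_{\sP}=c_{\sQ}=0$.

In $\RDP(p)$, nodes $0,\dots,p-2$ hold the data and node $p-1$ holds the row parity. In the original description, the last node stores the diagonal sums $q_d=\sum_jc_j(d-j)$ for $0\le d\le p-2$. Every row sums to zero, so $q_{p-1}=q_0+\dots+q_{p-2}$. It follows that
\[
c_{\sQ}(d)=q_d+q_{p-1},\qquad q_d=c_{\sQ}(d)+\sum_a c_{\sQ}(a).
\]
Thus the two descriptions differ by an invertible linear map inside one node, which affects neither $\beta$ nor $\blin$.

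\subsection{Known repair schemes and the open problem}
Xiang et al.\ \cite{Xiang10} and, independently, Wang, Dimakis, and Bruck \cite{Wang10} observed that one should recover half of a lost column from row checks and the other half from diagonal checks. A packet at the crossing of a chosen row and a chosen diagonal is then used twice but sent once. This takes $3(p-1)^2/4$ packets for RDP. In \cite{Wang10} the same method gave $(3p^2-4p+9)/4$ packets for EVENODD, at most $(3p^2-2p+5)/4$ packets for the X-code of \cite{Xu99}, and the limiting ratio $13/18$ for EVENODD with three parities. The number of disk reads was studied further in \cite{Xiang11,Khan11,Xu14}.

The optimality statements in these works concern helpers that send stored packets, apart from one checksum from each parity node in \cite{Wang10}. Computation at the helpers can make a substantial difference. It underlies the repair of Reed-Solomon codes \cite{Shanmugam14,Guruswami17}, and for suitable evaluation points it attains \eqref{eq:cutset} \cite{Tamo17}. When $2$ is a primitive root modulo $p$, the ring $R$ is a field, and the codes of Definition~\ref{def:codes} are themselves generalized Reed-Solomon codes.

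Wang, Dimakis, and Bruck asked whether the gap between $3/4$ and $1/2$ can be reduced, and they posed the determination of the optimal repair with linear combinations inside each node as an open problem \cite[Secs.~I and VI]{Wang10}. To our knowledge it has remained open. The counting bounds of \cite{Guruswami17,Dau17,Liu26} are suited to codes whose length is exponential in the node size, and for large $p$ they give less than \eqref{eq:cutset}. We solve the problem here.

We will use the standard description of linear repair schemes, which goes back to \cite{Shanmugam14,Guruswami17}. We include its short proof, since $R$ need not be a field. For subspaces $H,K\subseteq G$, put $\dim_K H=\dim\big((H+K)/K\big)$.

\begin{lemma}\label{lem:crit}
For every array code $\cC$ and every node $i$,
\begin{equation}\label{eq:crit}
\blin(\cC,i)=\min_{K}\sum_{j\ne i}\dim_K H_j=\min_{\pi}\sum_{j\ne i}\rank(\pi h_j),
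\end{equation}
where $K$ ranges over the subspaces of $G$ with $K\cap H_i=0$, and $\pi$ ranges over the linear maps $G\to V$ with $\pi h_i=I$. Moreover, every subspace $K\subseteq G$ satisfies
\begin{equation}\label{eq:robust}
\blin(\cC,i)\le\sum_{j\ne i}\dim_K H_j+(n-1)\dim(K\cap H_i).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Given a linear scheme, put $K=\sum_{j\ne i}h_j(\ker f_j)$, so that $\dim_KH_j\le b_j$. If $h_i(c_i)\in K$, then $c_i$ belongs to a codeword on which all the helpers send zero. Hence $c_i=0$, and $K\cap H_i=0$.

Given $K$ with $K\cap H_i=0$, choose $\pi$ that vanishes on $K$ and satisfies $\pi h_i=I$. Then $\rank(\pi h_j)\le\dim_KH_j$. Finally, given $\pi$, helper $j$ can send $\pi h_j(c_j)$ using $\rank(\pi h_j)$ bits, and these vectors add up to $c_i$. This proves \eqref{eq:crit}.

To obtain \eqref{eq:robust}, apply \eqref{eq:crit} to a complement of $K\cap H_i$ in $K$.
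\end{IEEEproof}

\subsection{Our Results}\label{sect:results}
\begin{enumerate}[(1)]
\item {\bf Repair schemes:} We show that the parity nodes $\sP$ and $\sQ$ can be rebuilt with each data node sending half of its contents, every transmitted packet being the sum of at most two stored packets. For the data nodes we use the scheme of \cite{Xiang10,Wang10}, with a saving of one packet in the case of EVENODD.

\vspace*{.1in}
\item {\bf Matching lower bounds:} We attach to a linear repair scheme a polynomial in one variable. Every bit that helper $j$ does not send forces a zero of this polynomial at the $j$th power of a primitive $p$th root of unity. The exponents in the construction matter only modulo $p$. Two different choices of their representatives give degree estimates that together match all our schemes exactly.

\vspace*{.1in}
\item {\bf Main result:} Combining the two parts, we determine the linear repair bandwidth of every node.

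\begin{theorem}\label{thm:main}
For every odd prime $p$, every packet size $N\ge1$, and every $i\in\zz_p$,
\begin{align*}
\blin(\EO(p),i)&=\frac{3p^2-4p+5}{4}\,N,\\
\blin(\RDP(p),i)&=\frac{3(p-1)^2}{4}\,N,\\
\blin(\BR(p,2),i)&=\frac{(p-1)(3p-5)}{4}\,N.
\end{align*}
For the remaining nodes,
\[
\blin(\EO(p),\sP)=\blin(\EO(p),\sQ)=\frac{(p-1)(p+2)}{2}\,N,\qquad
\blin(\RDP(p),\sQ)=\frac{p(p-1)}{2}\,N .
\]
\end{theorem}

The leading term for the data nodes does not depend on the assumption of linearity.

\begin{theorem}\label{thm:nonlin}
Let $\cC$ be $\EO(p)$, $\RDP(p)$, $\BR(p,2)$, or the X-code of length $p$, with packets of $N$ bits. For every node $i\in\zz_p$,
\[
\beta(\cC,i)=\Big(\frac34+O\Big(\frac1{\log p}\Big)\Big)p^2N,
\]
where the implied constant is absolute.
\end{theorem}

\item {\bf More than two parities:} For real $\theta$, let $g_r(\theta)$ be the length of the longest of the arcs into which the points $0,\theta,\dots,(r-1)\theta$ divide the circle $\mathbb R/\zz$. Put $\gamma_r=\int_0^1g_r(\theta)\,d\theta$.

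\begin{theorem}\label{thm:many}
For $2\le r\le p-1$ and every node $i$,
\begin{equation}\label{eq:many}
\blin(\BR(p,r),i)\ge N\sum_{e=1}^{p-1}\big(p\,g_r(e/p)-1\big).
\end{equation}
For fixed $r$ and $p\to\infty$ we have $\beta(\BR(p,r),i)\ge(\gamma_r-o(1))p^2N$, uniformly in $N$. Here $\gamma_2=3/4$, $\gamma_3=7/12$, and $\gamma_r=\Omega((\log r)/r)$.
\end{theorem}

The same bounds hold for the data nodes of the extended EVENODD codes \cite{Blaum96} and, with $r=3$, of the STAR code \cite{Huang08}. Indeed, a repair scheme remains valid when the parity nodes are fixed to zero, and the resulting code is $\BR(p,r)$, up to multiplying each node by a power of $x$.

\vspace*{.1in}
\item {\bf Discussion: Data nodes and parity nodes.} Table~\ref{tab} compares Theorem~\ref{thm:main} with the earlier bounds. For a data node of RDP, no linear processing saves even one bit over the scheme that only reads and forwards. For the nodes $\sP$ and $\sQ$, processing nearly halves the cost of re-encoding. Apart from an example of length $4$ in \cite{Wang10}, we know of no earlier improvement on re-encoding for these nodes.

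\begin{table}[h]
\caption{Repair bandwidth in packets}\label{tab}
\centering
{\normalsize\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|c|}\hline
Failed node & Cut-set bound & Earlier scheme & Linear optimum\\ \hline
EVENODD, data & $(p^2-1)/2$ & $(3p^2-4p+9)/4$ \cite{Wang10} & $(3p^2-4p+5)/4$\\ \hline
EVENODD, $\sP$ or $\sQ$ & $(p^2-1)/2$ & $p(p-1)$, re-encoding & $(p-1)(p+2)/2$\\ \hline
RDP, data & $p(p-1)/2$ & $3(p-1)^2/4$ \cite{Xiang10,Wang10} & $3(p-1)^2/4$\\ \hline
RDP, $\sQ$ & $p(p-1)/2$ & $(p-1)^2$, re-encoding & $p(p-1)/2$\\ \hline
\end{tabular}}
\end{table}

Two questions are not settled here. Theorem~\ref{thm:nonlin} leaves room for nonlinear schemes to improve the lower-order terms. Also, we do not know whether Theorem~\ref{thm:many} is tight for any $r\ge3$.
\end{enumerate}

\subsection{Organization of the paper}
Sec.~\ref{sect:parity} gives the scheme for the parity nodes and Sec.~\ref{sect:data} the scheme for the data nodes. The lower bounds for linear repair are proved in Sec.~\ref{sect:lb}, which completes the proof of Theorem~\ref{thm:main} and establishes \eqref{eq:many}. Sec.~\ref{sect:nonlin} treats arbitrary repair schemes and finishes the proofs of Theorems~\ref{thm:nonlin} and~\ref{thm:many}.

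\section{A simple scheme for the parity nodes}\label{sect:parity}
In this section and the next we take $N=1$ in the proofs. For larger $N$, the same scheme is applied to each bit position of the packets.

Let $\sigma$ be the automorphism of $R$ that sends $x$ to $x^{-1}$, and define $\trace(c)=c+\sigma(c)$. The elements $x,x^2,\dots,x^{p-1}$ form a basis of $R$, and $\sigma$ exchanges them in $m$ pairs. Therefore the map $\trace$ has rank $m$.

\begin{proposition}\label{prop:parity}
Each of the nodes $\sP,\sQ$ of $\EO(p)$ has a linear repair scheme of bandwidth $m(p+2)N$. Node $\sQ$ of $\RDP(p)$ has a linear repair scheme of bandwidth $mpN$, which meets \eqref{eq:cutset}.
\end{proposition}

\begin{IEEEproof}
For $j\in\zz_p$ let $y_j=x^{(m+1)j}$. Then $y_j^2=x^j$ and $\sigma(y_j)=y_j^{-1}$, so
\[
y_j\trace(y_jc)=x^jc+\sigma(c)\quad\text{for all }c\in R.
\]
Summing over the data nodes and using \eqref{eq:eo}, we obtain
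\begin{equation}\label{eq:fold}
\sum_{j\in\zz_p}y_j\trace(y_jc_j)=c_{\sQ}+\sigma(c_{\sP}).
\end{equation}
Node $j$ sends $\trace(y_jc_j)$, which takes $m$ bits. In $\RDP(p)$ we have $c_{\sP}=0$, so \eqref{eq:fold} gives $c_{\sQ}$. In $\EO(p)$ the surviving parity node sends all its $2m$ bits, and \eqref{eq:fold} gives the other parity.
\end{IEEEproof}

\begin{remark}
When $R$ is a field, this is a trace repair scheme in the sense of \cite{Guruswami17}. The points $x^j$ have norm $1$ over the fixed field of $\sigma$. A fractional linear map therefore carries them to the projective line over this subfield, and it carries the points $0$ and $\infty$ of the parity nodes outside that line. Repair by a trace to a subfield that contains the helper points but not the failed point is the mechanism of \cite{Tamo17}.
\end{remark}

\begin{example}
In terms of stored packets, node $j$ sends the sums $c_j(a)+c_j(b)$ over the $m$ pairs $\{a,b\}$ with $a\ne b$ and $a+b\equiv-j\pmod p$. For $p=5$, recalling that $c_j(4)=0$, these are
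\[
\begin{array}{c|c|c|c|c}
j=0&j=1&j=2&j=3&j=4\\ \hline
c_0(1)&c_1(0)&c_2(0)+c_2(3)&c_3(3)&c_4(2)\\
c_0(2)+c_0(3)&c_1(1)+c_1(3)&c_2(1)+c_2(2)&c_3(0)+c_3(2)&c_4(0)+c_4(1)
\end{array}
\]
Together with the four packets of one parity node, they determine the other parity node. The cost is $14$ packets instead of $20$.
\end{example}

\section{A scheme for the data nodes}\label{sect:data}
The following scheme is that of \cite{Xiang10,Wang10}. The only change is that node $\sQ$ adds its checksum to the packets it sends, instead of sending the checksum separately.

\begin{proposition}\label{prop:data}
Every node $i\in\zz_p$ has a linear repair scheme of bandwidth $(3m^2+m+1)N$ in $\EO(p)$, of bandwidth $3m^2N$ in $\RDP(p)$, and of bandwidth $(3m^2-m)N$ in $\BR(p,2)$.
\end{proposition}

\begin{IEEEproof}
Equations \eqref{eq:eo} are preserved when $c_j$ is replaced by $c_{j+i}$ and $c_{\sQ}$ by $x^{-i}c_{\sQ}$. We may therefore take $i=0$.

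Write $w(c)=\sum_ac(a)$. The second equation in \eqref{eq:eo} says that $\sum_jc_j(d-j)+c_{\sQ}(d)$ has the same value for all $d\in\zz_p$. Summing over $d$ shows that this value is $w(c_{\sP})+w(c_{\sQ})$. Hence
\begin{align}
c_0(a)&=c_{\sP}(a)+\sum_{j\ne0}c_j(a),\label{eq:row}\\
c_0(d)&=\big(c_{\sQ}(d)+w(c_{\sQ})\big)+w(c_{\sP})+\sum_{j\ne0}c_j(d-j).\label{eq:diag}
\end{align}
Partition $\{0,\dots,p-2\}$ into two sets $\cA,\cD$ of size $m$. We use \eqref{eq:row} for $a\in\cA$ and \eqref{eq:diag} for $d\in\cD$. Node $j\ne0$ has to send its entries in the rows of $\cA\cup(\cD-j)$ other than row $p-1$. Their number is
\[
2m-\big|(\cA\cup\{p-1\})\cap(\cD-j)\big| .
\]
Each pair $(a,d)\in(\cA\cup\{p-1\})\times\cD$ contributes to this intersection for exactly one value of $j$, namely $j=d-a\ne0$. So the nodes $j\ne0$ together send
\[
4m^2-m(m+1)=3m^2-m
\]
bits. Node $\sQ$, if present, sends the $m$ bits $c_{\sQ}(d)+w(c_{\sQ})$, $d\in\cD$. Node $\sP$, if present, sends $w(c_{\sP})$ and the $m$ bits $c_{\sP}(a)$, $a\in\cA$. The three totals follow.
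\end{IEEEproof}

With $m=(p-1)/2$, the bandwidths in Propositions~\ref{prop:parity} and~\ref{prop:data} are the values stated in Theorem~\ref{thm:main}.

\section{A lower bound for linear repair}\label{sect:lb}
The purpose of this section is to prove the following statement, and with it Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lb}
For every $p$ and $N$, the schemes of Propositions~\ref{prop:parity} and~\ref{prop:data} have the smallest bandwidth among all linear repair schemes.
\end{theorem}

We need two auxiliary lemmas. The first compares the zeros of a determinant with its degree. This device is used for rank extractors in \cite{Gabizon08} and, with multiplicities, for subspace designs in \cite{Guruswami16}. By the \emph{width} of a nonzero Laurent polynomial we mean the difference between its largest and smallest exponents.

\begin{lemma}\label{lem:width}
Let $M(z)$ be a square matrix over $\ff[z,z^{-1}]$, where $\ff$ is a field, and suppose that $\det M(z)\ne0$. Then $\sum_{\zeta\in\ff^*}\corank M(\zeta)$ is at most the width of $\det M(z)$.
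\end{lemma}

\begin{IEEEproof}
Suppose that $M(\zeta)$ has corank $\kappa$. After multiplying $M(z)$ on the right by an invertible matrix over $\ff$, we may assume that $\kappa$ of its columns vanish at $\zeta$. Hence $(z-\zeta)^\kappa$ divides $\det M(z)$. A nonzero Laurent polynomial has at most as many nonzero roots, counted with multiplicity, as its width.
\end{IEEEproof}

Let $X:V\to V$ be multiplication by $x$. Let $\omega$ be a primitive $p$th root of unity over $\ff_2$, and put $\ff=\ff_2(\omega)$. The polynomial $1+x+\dots+x^{p-1}$ has the simple roots $\omega,\omega^2,\dots,\omega^{p-1}$. Therefore $V\otimes\ff$ has a basis in which
\begin{equation}\label{eq:eigen}
X=\Diag(\omega^{e_1},\dots,\omega^{e_L}),
\end{equation}
where the list $e_1,\dots,e_L$ contains each nonzero residue modulo $p$ exactly $N$ times. From now on we write all linear maps of $V$ as matrices in this basis. Extending the scalars does not change their ranks.

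For $0\le t\le L$, let $\tau(t)$ be the sum of the $t$ smallest terms of the list that contains each of the integers $1,2,\dots,2m$ exactly $N$ times. Then $\tau(L)=mpN$ and
\begin{equation}\label{eq:tau}
\tau(t)\ge t,\qquad \tau(t)\ge\frac{m(m+1)}2N+m(t-mN).
\end{equation}
The second inequality is an equality at $t=mN$. It holds for the other values of $t$ because the first $mN$ terms are at most $m$ and the remaining terms are greater than $m$.

\begin{lemma}\label{lem:pencil}
Let $A,B:V\to V$ be $\ff_2$-linear maps. Put
\[
\kappa_{\sP}=\corank A,\qquad\kappa_{\sQ}=\corank B,\qquad\Sigma=\sum_{j\in\zz_p}\corank(A+BX^j).
\]
\begin{enumerate}[(a)]
\item If $A+BX^i$ is invertible for some $i$, then
\begin{equation}\label{eq:A}
\Sigma\le m(m+1)N-\max\{0,\kappa_{\sQ}-mN\}.
\end{equation}
\item If at least one of the maps $A$, $B$, $A+BX^i$ $(i\in\zz_p)$ is invertible, then
\begin{equation}\label{eq:B}
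\Sigma\le mpN-\tau(\kappa_{\sP})-\tau(\kappa_{\sQ}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Choose integers $\epsilon_u\equiv e_u\pmod p$ for $u=1,\dots,L$, and define
\[
M(z)=A+B\Diag(z^{\epsilon_1},\dots,z^{\epsilon_L}),\qquad \Delta(z)=\det M(z).
\]
For any such choice, $M(\omega^j)=A+BX^j$. By Lemma~\ref{lem:width}, $\Sigma$ is at most the width of $\Delta$ whenever $\Delta\ne0$. In particular, this applies if some $A+BX^i$ is invertible.

For $S\subseteq\{1,\dots,L\}$, let $M_S$ be the matrix whose columns in $S$ are taken from $B$ and whose other columns are taken from $A$. Put $\epsilon(S)=\sum_{u\in S}\epsilon_u$. The determinant is linear in each column, so
\begin{equation}\label{eq:expand}
\Delta(z)=\sum_S z^{\epsilon(S)}\det M_S .
\end{equation}
If $\det M_S\ne0$, then $|S|\le\rank B$ and $L-|S|\le\rank A$. In other words,
\begin{equation}\label{eq:size}
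\kappa_{\sP}\le|S|\le L-\kappa_{\sQ}.
\end{equation}

(a) Take the integers $\epsilon_u$ in $\{\pm1,\dots,\pm m\}$. There are $mN$ positive ones, with sum $m(m+1)N/2$, and the negative ones have the opposite sum. Thus every exponent in \eqref{eq:expand} is at least $-m(m+1)N/2$. A set $S$ that satisfies \eqref{eq:size} misses at least $\max\{0,\kappa_{\sQ}-mN\}$ of the indices with $\epsilon_u>0$. Hence
\[
\epsilon(S)\le \frac{m(m+1)}{2}N-\max\{0,\kappa_{\sQ}-mN\}.
\]
Subtracting the two estimates gives \eqref{eq:A}.

(b) Take the integers $\epsilon_u$ in $\{1,\dots,2m\}$. They are all positive, so the constant term of $\Delta$ is $\det A$ and the coefficient of $z^{mpN}$ is $\det B$. Consequently $\Delta\ne0$ under each of the assumptions in (b). By \eqref{eq:size}, every exponent that occurs in $\Delta$ lies between $\tau(\kappa_{\sP})$ and $mpN-\tau(\kappa_{\sQ})$. This proves \eqref{eq:B}.
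\end{IEEEproof}

\vspace*{.1in}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:lb}]
For all three codes we have $G=V^2$, and the maps of the nodes that are present are
\[
h_j(c)=(c,Xc\mapsto X^jc)\ \text{in the sense that}\ h_j(c)=(c,X^jc),\qquad h_{\sP}(c)=(c,0),\qquad h_{\sQ}(c)=(0,c).
\]
Let $\pi$ attain the minimum in Lemma~\ref{lem:crit}, and write $\pi(u,v)=Au+Bv$. Then
\[
\pi h_j=A+BX^j,\qquad \pi h_{\sP}=A,\qquad \pi h_{\sQ}=B.
\]
The map that belongs to the failed node is the identity, so its corank is zero. The optimal bandwidth is therefore
\begin{equation}\label{eq:three}
\begin{aligned}
&2m(p+1)N-\Sigma-\kappa_{\sP}-\kappa_{\sQ}&&\text{for }\EO(p),\\
&2mpN-\Sigma-\kappa_{\sQ}&&\text{for }\RDP(p),\\
&2m(p-1)N-\Sigma&&\text{for }\BR(p,2).
\end{aligned}
\end{equation}

Suppose first that the failed node is $i\in\zz_p$, so that both parts of Lemma~\ref{lem:pencil} apply. By \eqref{eq:A},
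\[
\Sigma\le(m^2+m)N,\qquad\Sigma+\kappa_{\sQ}\le(m^2+2m)N .
\]
Substituting into \eqref{eq:three}, we obtain the lower bound $(3m^2-m)N$ for $\BR(p,2)$ and the lower bound $3m^2N$ for $\RDP(p)$.

For $\EO(p)$ put $d=2mN-\kappa_{\sP}-\kappa_{\sQ}$. From \eqref{eq:B} and the second inequality in \eqref{eq:tau},
\[
\Sigma\le mpN-m(m+1)N+md=m^2N+md .
\]
Together with \eqref{eq:A}, this gives $\Sigma\le m^2N+m\min\{N,d\}$. Since
\[
m\min\{N,d\}-d\le(m-1)\min\{N,d\}\le(m-1)N,
\]
we conclude that
\begin{equation}\label{eq:eosave}
\Sigma+\kappa_{\sP}+\kappa_{\sQ}=\Sigma+2mN-d\le(m^2+3m-1)N .
\end{equation}
By \eqref{eq:three}, the bandwidth is at least $(4m^2+4m)N-(m^2+3m-1)N=(3m^2+m+1)N$.

Now suppose that the failed node is $\sP$ or $\sQ$. Then $A$ or $B$ is the identity. By \eqref{eq:B} and the first inequality in \eqref{eq:tau},
\[
\Sigma+\kappa_{\sP}+\kappa_{\sQ}\le mpN .
\]
By \eqref{eq:three}, the bandwidth is at least $m(p+2)N$ for $\EO(p)$ and at least $mpN$ for $\RDP(p)$.
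\end{IEEEproof}

\begin{remark}
A system with $k<p$ data disks uses $\EO(p)$ with $p-k$ data nodes fixed to zero. The proof of \eqref{eq:eosave} used only the invertibility of $A+BX^i$. So linear repair of a data node in such a system needs at least $\big(2m(k+1)-m^2-3m+1\big)N$ bits, whichever nodes are removed. If $p$ is the least prime that is at least $k$, then $p/k\to1$, and the ratio is again at least $3/4-o(1)$.
\end{remark}

The argument in part (a) of Lemma~\ref{lem:pencil} extends to any number of parities.

\begin{IEEEproof}[Proof of \eqref{eq:many}]
For $\BR(p,r)$ we have $G=V^r$ and $h_j(c)=(c,X^jc,\dots,X^{(r-1)j}c)$. An optimal map $\pi$ in Lemma~\ref{lem:crit} is given by $r$ matrices $A_0,\dots,A_{r-1}$, with $\pi h_j=\sum_tA_tX^{tj}$.

Fix a column index $u$. The longest cyclic gap between the residues $0,e_u,\dots,(r-1)e_u$ has length $p\,g_r(e_u/p)$. Cutting $\zz_p$ at this gap, we find integers $\epsilon_{u,t}\equiv te_u\pmod p$, $0\le t\le r-1$, that lie in an interval of length $p-p\,g_r(e_u/p)$. Define
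\[
M(z)=\sum_{t=0}^{r-1}A_t\Diag(z^{\epsilon_{1,t}},\dots,z^{\epsilon_{L,t}}).
\]
Then $M(\omega^j)=\pi h_j$, and $\det M(z)\ne0$ because $M(\omega^i)=I$. All the exponents in column $u$ lie in the chosen interval. Hence the width of $\det M(z)$ is at most $N\sum_{e=1}^{p-1}\big(p-p\,g_r(e/p)\big)$. By Lemma~\ref{lem:width},
\[
\sum_{j\ne i}\rank(\pi h_j)\ge(p-1)^2N-N\sum_{e=1}^{p-1}\big(p-p\,g_r(e/p)\big)=N\sum_{e=1}^{p-1}\big(p\,g_r(e/p)-1\big).
\]
\end{IEEEproof}

\section{A lower bound for arbitrary repair schemes}\label{sect:nonlin}
To pass from linear schemes to arbitrary ones, we extract a subspace $K$ from the given scheme and apply \eqref{eq:robust}. The subspace is supplied by the entropy form of the polynomial Freiman-Ruzsa theorem of Gowers, Green, Manners, and Tao.

Let $\mathbf H$ denote the entropy in bits. For independent random variables $W,W'$ with values in a finite-dimensional $\ff_2$-space, the Ruzsa distance is
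\[
d[W;W']=\mathbf H(W+W')-\tfrac12\mathbf H(W)-\tfrac12\mathbf H(W').
\]
It is nonnegative, since adding an independent variable does not decrease the entropy.

\begin{theorem}[{\cite[Theorem 1.8]{Gowers25}}]\label{thm:pfr}
For any such $W,W'$ there is a subspace $K$ such that a uniform random element $U$ of $K$ satisfies $d[W;U]\le6\,d[W;W']$.
\end{theorem}

We also use the inequality of Kaimanovich and Vershik \cite{Kaimanovich83}: for independent $W,Y,U$,
\begin{equation}\label{eq:kv}
\mathbf H(W+Y+U)-\mathbf H(W+U)\le \mathbf H(W+Y)-\mathbf H(W).
\end{equation}
This is the data processing inequality $I(Y;W+Y+U)\le I(Y;W+Y)$.

\begin{lemma}\label{lem:lin}
Let $\cC$ be an MDS array code of length $n$ with $r$ parities and nodes of $L$ bits. Suppose that $k=n-r\ge4$, and put $T=\lfloor\frac12\log_2k\rfloor$. Then for every node $i$,
\[
\blin(\cC,i)\le\beta(\cC,i)+(r+\sqrt k)L+\frac{48\,nrL}{T}.
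\]
\end{lemma}

\begin{IEEEproof}
Fix a repair scheme $(f_j)$ for node $i$ with $\sum_jb_j=\beta(\cC,i)$. Divide the helpers into a set $J$ of size $k$ and a set $J_0$ of size $r-1$. Let $C_j$, $j\in J$, be independent uniform elements of $V$, and put $Y_j=h_j(C_j)$ and $F_j=f_j(C_j)$. For $S\subseteq J$ write
\[
Z_S=\sum_{j\in S}Y_j,\qquad F_S=(F_j)_{j\in S}.
\]

\begin{claim}\label{claim}
Conditioned on any value of $F_S$, distinct possible values of $Z_S$ are distinct modulo $H_i$.
\end{claim}

To prove the claim, extend a choice of $(c_j)_{j\in S}$ to the unique codeword that vanishes on $J\setminus S$. Its symbols at $J_0\cup\{i\}$ are read off from the components of $\sum_{j\in S}h_j(c_j)$ in the decomposition $G=H_i\oplus\bigoplus_{j\in J_0}H_j$. Suppose that two choices give the same value of $F_S$, and values of $Z_S$ that agree modulo $H_i$. The two codewords then agree on $J_0$ and on $J\setminus S$, so every helper sends the same message for both. Hence they also agree at node $i$, and the two values of $Z_S$ are equal. The claim is proved.

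Let $\psi(s)$ be the average of $\mathbf H(Z_S|F_S)$ over the subsets $S\subseteq J$ of size $s$. The function $\psi$ is nondecreasing and takes values in $[0,rL]$. Put $\delta=rL/T$. By telescoping, some $s\in\{1,2,4,\dots,2^{T-1}\}$ satisfies
\[
\psi(s+1)-\psi(s)\le\psi(2s)-\psi(s)\le\delta .
\]
Note that $2s\le\sqrt k$.

Choose a uniformly random pair of disjoint $s$-subsets $S,S'$ of $J$, and choose values of $F_S,F_{S'}$ according to their distribution. Let $W,W'$ be independent variables that have the conditional distributions of $Z_S,Z_{S'}$ given these values. For $j\in J\setminus S$ define
\[
\xi_j=\mathbf H(W+Y_j|F_j)-\mathbf H(W)\ge0,
\]
where the pair $(Y_j,F_j)$ has its unconditioned distribution and is independent of $W$. Let $\xi$ be the average of these numbers. Over our random choices, the expectation of $d[W;W']$ is $\psi(2s)-\psi(s)$, and the expectation of $\xi$ is $\psi(s+1)-\psi(s)$. We can therefore fix the choices so that
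\begin{equation}\label{eq:choice}
d[W;W']+\xi\le2\delta .
\end{equation}

Let $K$ and $U$ be given by Theorem~\ref{thm:pfr}, with $U$ independent of all the other variables, and put $\eta=d[W;U]$. The two nonnegative numbers $\mathbf H(W+U)-\mathbf H(W)$ and $\mathbf H(W+U)-\mathbf H(U)$ add up to $2\eta$, so each of them is at most $2\eta$.

We first bound $\dim(K\cap H_i)$. Let $U_0$ be an independent uniform element of $K\cap H_i$. By Claim~\ref{claim}, the sum $W+U_0$ determines $W$, and hence also $U_0$. Since $U+U_0$ has the same distribution as $U$,
\[
\mathbf H(W+U)\ge \mathbf H(W+U_0)=\mathbf H(W)+\dim(K\cap H_i).
\]
Thus $\dim(K\cap H_i)\le2\eta$.

Next let $j\in J\setminus S$. The variable $Y_j+U$ is uniform on $H_j+K$. Applying \eqref{eq:kv} conditionally on $F_j$, we obtain
\begin{align*}
\dim(H_j+K)=\mathbf H(Y_j+U)&\le b_j+\mathbf H(Y_j+U|F_j)\\
&\le b_j+\mathbf H(W+Y_j+U|F_j)\\
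&\le b_j+\xi_j+\mathbf H(W+U).
\end{align*}
Subtracting $\mathbf H(U)=\dim K$ gives $\dim_KH_j\le b_j+\xi_j+2\eta$. For the other $s+r-1$ helpers we use $\dim_KH_j\le L$. Now \eqref{eq:robust} yields
\[
\blin(\cC,i)\le\beta(\cC,i)+(s+r)L+n(\xi+4\eta).
\]
Finally, $\xi+4\eta\le\xi+24\,d[W;W']\le48\delta$ by \eqref{eq:choice}.
\end{IEEEproof}

\vspace*{.1in}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:nonlin}]
We may assume that $p\ge7$. All four codes are MDS with $r=2$, $n\le p+2$, and nodes of at most $pN$ bits. By Lemma~\ref{lem:lin}, $\beta$ and $\blin$ differ by $O(p^2N/\log p)$. It therefore suffices to show that $\blin(\cC,i)=(\frac34p^2+O(p))N$. For the first three codes this follows from Theorem~\ref{thm:main}. For the X-code, the upper bound $(3p^2-2p+5)N/4$ is proved in \cite[Sec.~III]{Wang10}, and it remains to prove the lower bound.

The X-code \cite{Xu99} is a $p\times p$ array with two families of $p$ parity checks, each family indexed by $\zz_p$. For $0\le a\le p-3$, the entry in row $a$ of node $j$ appears in check $j-a-2$ of the first family and in check $j+a+2$ of the second. The last two rows hold the parities.

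Let $\widetilde R=\ff_2[x]/(x^p-1)$. Represent check $u$ of the first family by $x^u$, and check $u$ of the second family by $x^{-u}$. Then $G=\widetilde R^N\times\widetilde R^N$. Since $-(j+a+2)=(j-a-2)-2j$, the space $H_j$ contains $(v,x^{-2j}v)$ for all $v$ in a subspace of codimension $2N$ in $\widetilde R^N$.

Reduction modulo $1+x+\dots+x^{p-1}$ maps the even-weight elements of $\widetilde R$ bijectively onto $R$, and it commutes with multiplication by $x$. We use it to regard $V^2$ as a subspace of $G$. The spaces
\[
H'_j=\{(v,x^{-2j}v):v\in V\},\qquad j\in\zz_p,
\]
define the code $\BR(p,2)$ with its nodes renumbered, and $H'_j\cap H_j$ has codimension at most $2N$ in $H'_j$.

Let $K$ attain the minimum in \eqref{eq:crit} for node $i$ of the X-code, and put $K'=K\cap V^2$. Then
\[
\dim_{K'}H'_j=\dim_KH'_j\le\dim_KH_j+2N,\qquad\dim(K'\cap H'_i)\le2N.
\]
Applying \eqref{eq:robust} and Theorem~\ref{thm:main} to $\BR(p,2)$, we obtain
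\[
(3m^2-m)N\le\blin(\cC,i)+4(p-1)N,
\]
which is the required bound.
\end{IEEEproof}

\vspace*{.1in}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:many}]
Inequality \eqref{eq:many} was proved in Sec.~\ref{sect:lb}. The function $g_r$ is continuous, so for fixed $r$ the right-hand side of \eqref{eq:many} is $(\gamma_r+o(1))p^2N$. By Lemma~\ref{lem:lin}, the same asymptotic lower bound holds for $\beta$.

It remains to estimate $\gamma_r$. We have $g_r(1-\theta)=g_r(\theta)$. For $0\le\theta\le1/2$,
\[
g_2(\theta)=1-\theta,\qquad g_3(\theta)=\max\{\theta,1-2\theta\}.
\]
Integration gives $\gamma_2=3/4$ and $\gamma_3=2(\frac29+\frac5{72})=7/12$.

For general $r$, consider the reduced fractions $a/q\in[0,1)$ with $q\le r$. Any other fraction with denominator at most $r$ is at distance at least $1/(qr)$ from $a/q$. Hence the intervals $[\frac aq,\frac aq+\frac1{2qr}]$ are disjoint subsets of $[0,1)$. If $\theta$ lies in such an interval, then each of the points $0,\theta,\dots,(r-1)\theta$ is at most $1/(2q)$ to the right of a multiple of $1/q$. Therefore $g_r(\theta)\ge1/(2q)$. With $\varphi$ denoting Euler's function, we conclude that
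\[
\gamma_r\ge\frac1{4r}\sum_{q=1}^{r}\frac{\varphi(q)}{q^2}=\Big(\frac{3}{2\pi^2}+o(1)\Big)\frac{\ln r}{r}\qquad(r\to\infty),
\]
by the standard estimate $\sum_{q\le r}\varphi(q)/q^2\sim(6/\pi^2)\ln r$.
\end{IEEEproof}

\end{document}
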